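\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}\newcommand{\bt}{\boxtimes}
\newcommand{\sA}{\mathscr A}\newcommand{\sM}{\mathscr M}\newcommand{\sS}{\mathscr S}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\id}{id}\DeclareMathOperator{\ev}{ev}
\newtheorem{lemma}{Lemma}[section]
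\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{A Schur--Weyl type duality for weak modules over the commutant of a rational vertex operator subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a simple vertex operator algebra of CFT type, $U$ a strongly rational subalgebra, and $C$ the commutant of $U$. We prove that every irreducible weak $V$-module is a finite direct sum of irreducible weak $U\otimes C$-modules. When $U$ is also the commutant of $C$, we construct a finite dimensional semisimple algebra in Schur--Weyl duality with $C$ on the multiplicity spaces of any finite set of irreducible weak $V$-modules. It determines all field identifications and fixed point resolutions of the coset, including those which do not come from simple currents. Neither $V$ nor $C$ is assumed to be rational or $C_2$-cofinite, no tensor category of $C$-modules is used, and the modules need not be graded.
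\end{abstract}

\section{Introduction}
Let $V$ be a simple vertex operator algebra of CFT type. Let $U$ be a vertex subalgebra which is a strongly rational vertex operator algebra, that is, simple, self-dual, of CFT type, rational and $C_2$-cofinite. We assume that its conformal vector $\omega^U$ has weight $2$ in $V$ and that $L(1)\omega^U=0$. The commutant, or coset,
\[
C=\Com(U)=\{a\in V\mid u_na=0\text{ for all }u\in U,\ n\ge0\}
\]
is then a vertex operator algebra with conformal vector $\omega^C=\omega-\omega^U$ \cite{FZ}. Let $\cC$ be the modular tensor category of $U$-modules. Every weak $V$-module has a decomposition
\[
M=\bigoplus_{X\in\Irr\cC}X\otimes M_X,\qquad M_X=\Hom_U(X,M),
\]
in which each $M_X$ is a weak $C$-module. The branching problem asks which $M_X$ are non-zero, how they decompose, and which of their summands coincide.

For the fixed points of a finite group $G$, the corresponding problem is answered by a Schur--Weyl type duality. This goes back to Dong and Mason \cite{DM}. It was extended to twisted modules in \cite{DY,MT}, and to twisted weak modules by Dong, Ren and Yang \cite{DRY} and by Tanabe \cite{T23}. Such fixed points are particular cosets. Indeed, let $G$ act faithfully on a simple $V'$ and on a strongly rational holomorphic $W$. Then $W^G$ is strongly rational \cite{R}, and its commutant in $(V'\otimes W)^G$ is $(V')^G$.

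For general cosets there is no group to work with. The expected answer consists of selection rules \cite{KW}, identifications by simple currents with a resolution of their fixed points \cite{FSS}, and further ``maverick'' identifications \cite{DJ}. Xu studied the problem for conformal nets \cite{Xu}. Fr\"ohlich, Fuchs, Runkel and Schweigert \cite{FFRS} gave a categorical description when the categories involved are modular. For vertex operator algebras, Heisenberg and lattice subalgebras were treated in \cite{CKLR}, and the decomposition of $V$ itself in \cite{Lin,CKM,McR}. The latter results assume that the $C$-modules in question are semisimple and lie in a braided tensor category. Weak $C$-modules in general are not known to form such a category.

In this paper we solve the branching problem for all weak $V$-modules, with no hypothesis on the representation theory of $C$. Let $\cD\subset\cC$ be the fusion subcategory generated by the irreducible $U$-submodules of $V$, and $\cD'$ its centralizer. For $J\in\cD'$ and a weak $V$-module $M$, the tensor product $M\bt J$ of $U$-modules is again a weak $V$-module (Lemma \ref{lem:local}). For weak $V$-modules $M,N$ and $X,Y\in\Irr\cC$, we set
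\begin{equation}\label{eq:H}
H(M,X;N,Y)=\bigoplus_{J\in\Irr\cD'}\Hom_V(M\bt J,N)\otimes\Hom_U(Y,X\bt J)
\end{equation}
and define
\[
\Theta:H(M,X;N,Y)\to\Hom_C(M_X,N_Y),\qquad
\Theta(f\otimes\psi)(m)=f\circ(m\bt1_J)\circ\psi .
\]
For a finite set $\sS$ of inequivalent irreducible weak $V$-modules, the sum of the spaces \eqref{eq:H} over $M,N\in\sS$ and all $X,Y$ is an associative algebra. It has an explicit central idempotent $e$, and we denote the corresponding direct factor by $\sA(U,\sS)$ (see \eqref{eq:e} and \eqref{eq:A}). This algebra is built from $\cC$ and the action of $\cD'$ on $V$-modules. It takes the place of the algebra $\sA_\alpha(G,\sS)$ of \cite{DY,T23}. Our main result is as follows.

\begin{theorem}\label{thm:main}
Assume that $\Com(C)=U$. Let $\sS$ be a finite set of inequivalent irreducible weak $V$-modules and $\sM=\bigoplus_{M\in\sS}\bigoplus_{X\in\Irr\cC}M_X$. Then $\sA(U,\sS)$ is finite dimensional and semisimple. If $\{W_\lambda\mid\lambda\in\Lambda\}$ is a complete set of its inequivalent irreducible modules, then
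\[
\sM=\bigoplus_{\lambda\in\Lambda}W_\lambda\otimes M_\lambda
\]
under the commuting actions of $\sA(U,\sS)$ and $C$. Moreover:
\begin{enumerate}
\item Every $M_\lambda$ is a non-zero irreducible weak $C$-module.
\item $M_\lambda\cong M_{\lambda'}$ only if $\lambda=\lambda'$.
\end{enumerate}
\end{theorem}

The description of homomorphisms does not require irreducibility.

\begin{theorem}\label{thm:hom}
Assume that $\Com(C)=U$. For all weak $V$-modules $M,N$ and $X,Y\in\Irr\cC$, the map $\Theta$ vanishes on $H(M,X;N,Y)(1-e)$ and restricts to an isomorphism
\[
H(M,X;N,Y)\,e\cong\Hom_C(M_X,N_Y).
\]
\end{theorem}

We say that $X,Y\in\Irr\cC$ lie in the same \emph{$\cD$-coset} if $Y$ is a summand of $A\bt X$ for some $A\in\cD$.

\begin{corollary}\label{cor:rules}
Assume that $\Com(C)=U$, and let $M,N$ be irreducible weak $V$-modules.
\begin{enumerate}
\item The set $\{X\mid M_X\ne0\}$ is exactly one $\cD$-coset.
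\item $\dim\End_C(M_X)\le\FP(X)^2$.
\item The $C$-modules $V_A$, $A\in\Irr\cD$, are irreducible and pairwise inequivalent.
\item Suppose that $\Irr\cD'$ consists of simple currents and $M_X\neq0$. Then $M_X$ and $N_Y$ have a common irreducible summand if and only if $(N,Y)\cong(M\bt J,X\bt J)$ for some $J\in\Irr\cD'$. The algebra $\End_C(M_X)$ is a twisted group algebra of the stabilizer of $(M,X)$.
\end{enumerate}
\end{corollary}

Complete reducibility holds without the condition $\Com(C)=U$.

\begin{corollary}\label{cor:cr}
Every irreducible weak $V$-module is a finite direct sum of irreducible weak $U\otimes C$-modules. In particular, it is a completely reducible weak $C$-module.
\end{corollary}

We do not prove the converse assertion that every irreducible weak $C$-module occurs in some $M_X$.

Let us explain the method. Tanabe \cite{T15,T23} places twisted modules for different automorphisms in one category, and proves that a product of two modes there is a linear combination of single modes. We follow this plan with a larger category, which contains $M\bt K$ for every $K\in\cC$. It is modelled on $\alpha$-induction and on non-local modules over a commutative algebra \cite{BE,KO}. Its correlation functions are in general not algebraic. The key result, Lemma \ref{lem:key}, is that the associativity statement still holds once the intertwining operators of $U$ are divided out. This turns questions about $C$-submodules of $M_X$ into questions about subobjects of $M\bt X^*$. As $M$ has no finite dimensional weight spaces in general, even the finite length of $M\bt X^*$ needs proof. We use monodromy to reduce it to Clifford theory for the finite group attached to the symmetric category $\cD\cap\cD'$.

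Section \ref{sec:pre} introduces the larger category and establishes its basic properties. Section \ref{sec:proof} proves complete reducibility, defines $\sA(U,\sS)$, and derives the results above.

\section{Preliminary}\label{sec:pre}
We work over $\C$ and refer to \cite{LL} for vertex algebras and to \cite{EGNO} for tensor categories. The algebras $V,U,C$ are as in the introduction. We assume $\Com(C)=U$ only where this is stated. An object is called \emph{finitely semisimple} if it is a finite direct sum of simple objects.

\subsection{The category of $U$-modules}
Every weak $U$-module is a direct sum of irreducible ordinary modules \cite{ABD}, and their conformal weights $h_X$ are rational \cite{DLM}. The category $\cC$ of modules of finite length is modular \cite{H08}. We extend $\bt$ to arbitrary direct sums and suppress associators. The intertwining operators of type $\binom{Y}{A\,X}$ are the maps $f\circ\cY$ with $f\in\Hom_U(A\bt X,Y)$, where $\cY$ is the universal one. The symbol $\wt$ always refers to $L^U(0)$.

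Let $f\in\Hom_U(A\bt B\bt X,Y)$, and let $\tau=(a,a',x,y')$ consist of homogeneous vectors of $A,B,X$ and the contragredient of $Y$. Put $\eta=(1-\xi)/\xi$. By \cite{H05}, the series
\begin{equation}\label{eq:blocks}
\langle y',f\,\cY(a,1)\cY(a',\xi)x\rangle,\qquad
\langle y',f\,\cY(\cY(a,1-\xi)a',\xi)x\rangle
\end{equation}
are the convergent Puiseux expansions at $\xi=0$ and $\eta=0$ of one multivalued holomorphic function $\Phi_\tau(\xi)f$ on $\C\setminus\{0,1\}$. Here and below, expansions refer to a fixed branch on the interval $(0,1)$.

At each point of the universal cover, the functionals $\Phi_\tau(\xi)$ span the dual of $\Hom_U(A\bt B\bt X,Y)$. Indeed, differentiation in $\xi$ replaces $a'$ by $L^U(-1)a'$. So if they all kill $f$ at one point, then all the series \eqref{eq:blocks} vanish, and $f=0$.

Let $c$ be the braiding and $b_{A,X}=c_{X,A}c_{A,X}$. For irreducible $A$ and $X$, the map $b_{A,X}$ acts on the $Y$-isotypic part of $A\bt X$ by $e^{2\pi\sqrt{-1}(h_Y-h_A-h_X)}$. Write $d_A$ for the categorical dimension and $S_{A,K}$ for the trace of $b_{A,K}$. For irreducible $A$, the number $d_A$ is real and non-zero, $K\mapsto S_{A,K}/d_A$ is a character of the fusion ring, and $S_{A,K^*}=\overline{S_{A,K}}$. For any fusion subcategory $\cD$ and irreducible $K$, we have $\cD''=\cD$ and
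\begin{equation}\label{eq:kill}
\sum_{A\in\Irr\cD}d_AS_{A,K}=
\begin{cases}d_K\dim\cD&\text{if }K\in\cD',\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\dim\cD=\sum_Ad_A^2>0$ \cite{Mu,DGNO}. The hexagon axioms give
\begin{equation}\label{eq:beta}
b_{A,Z\bt K}=(b_{A,Z}\bt1_K)\,\beta_A,\qquad
\beta_A=(c_{A,Z}^{-1}\bt1_K)(1_Z\bt b_{A,K})(c_{A,Z}\bt1_K).
\end{equation}

\begin{lemma}\label{lem:crit}
Let $K$ be irreducible, and let $Z_2\subsetneq Z_1$ be $U$-submodules of $Z\bt K$. If $(\beta_A-1)(A\bt Z_1)\subset A\bt Z_2$ for all $A\in\Irr\cD$, then $K\in\cD'$.
\end{lemma}
\begin{proof}
The partial trace of $\beta_A-1$ over $A$ is the scalar $S_{A,K}/d_K-d_A$. It maps $Z_1$ into $Z_2$, so it is zero. Now apply \eqref{eq:kill}.
\end{proof}

We also need the following results on a fusion category $\mathcal F$.
\begin{enumerate}
\item[(F1)] The module functors between two finite semisimple $\mathcal F$-module categories form a semisimple category. The module endofunctors of an indecomposable one form a fusion category of Frobenius--Perron dimension $\FP\mathcal F$ \cite{ENO}.
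\item[(F2)] Let $\rho:\mathcal F\to\cH$ be a tensor functor of fusion categories, and let $\cK$ consist of the summands of the objects $\rho(W)$. Then \cite[Lemma 6.2.4]{EGNO}
\[
\FP\mathcal F=\FP\cK\sum_{W\in\Irr\mathcal F}\dim\Hom(\rho(W),1)\FP W .
\]
\item[(F3)] If an algebra in $\mathcal F$ has no non-zero nilpotent ideal, then its modules in $\mathcal F$ form a semisimple category \cite{CST}.
\end{enumerate}

\subsection{$\cC$-twisted weak $V$-modules}
We begin by separating the intertwining operators of $U$ from the action of $V$.

\begin{lemma}\label{lem:modes}
For a weak $V$-module $M$ there are unique $U$-homomorphisms $\mu_n:V\bt M\to M$, $n\in\Q$, such that
\begin{equation}\label{eq:Y}
Y_M(v,z)m=\sum_{n\in\Q}\mu_n\big(\cY(v,z)m\big)z^{-n-1}.
\end{equation}
If $E\subset V$ and $F\subset M$ are $U$-submodules of finite length, then the $n$ with $\mu_n(E\bt F)\neq0$ are bounded above and lie in finitely many cosets of $\Z$. Moreover,
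\begin{equation}\label{eq:local}
\mu_n\,b_{V,M}=e^{2\pi\sqrt{-1}\,n}\mu_n\qquad(n\in\Q).
\end{equation}
\end{lemma}
\begin{proof}
Fix irreducible submodules $A\subset V$ and $X\subset M$, and fix $Y\in\Irr\cC$. For homogeneous $a,x,y'$, write
\[
\langle y',Y_M(a,z)x\rangle=\sum_n I_n(y',a,x)\,z^{\wt y'-\wt a-\wt x}\,z^{-n-1}\in M_Y(\!(z)\!).
\]
Consider a component of the Jacobi identity for a homogeneous vector of $U$ together with $a$ and $x$, paired with $y'$. All its terms have the same index $n$. Hence $I_n(y',a,x)z^{\wt y'-\wt a-\wt x}$ satisfies the Jacobi identity of an intertwining operator. The commutator formula for $L^U(0)$ and the prescribed power of $z$ give the $L^U(-1)$-derivative property.

The intertwining operators of type $\binom{Y}{A\,X}$ form a finite dimensional space, so finitely many triples $(y',a,x)$ separate them. Thus $I_n$ defines an element of $\Hom_U(A\bt X,Y)\otimes M_Y$, which vanishes for large $n$. These elements are the components of $\mu_n$, and they are determined by $Y_M$. Since $Y_M$ has only integral powers of $z$, we have $I_n=0$ unless $n\equiv h_Y-h_A-h_X\pmod\Z$. This gives \eqref{eq:local}.
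\end{proof}

Let $\widetilde\cT$ be the abelian category of weak $U$-modules $P$ equipped with arbitrary $U$-homomorphisms $\mu_n:V\bt P\to P$, $n\in\Q$. Its morphisms are the $U$-homomorphisms commuting with all $\mu_n$. For $K\in\cC$, the maps $\mu_n\bt1_K$ make $P\bt K$ an object of $\widetilde\cT$.

\begin{definition}
A \emph{$\cC$-twisted weak $V$-module} is a subquotient in $\widetilde\cT$ of some $M\bt K$, where $M$ is a weak $V$-module and $K\in\cC$. These objects form a full subcategory $\cT$. An object of $\cT$ is \emph{local} if it satisfies \eqref{eq:local}.
\end{definition}

The category $\cT$ is closed under subquotients, finite direct sums and $-\bt K$. The weak $V$-modules form a full subcategory, and their subobjects are their $V$-submodules.

We identify $V_U=\Hom_U(U,V)$ with $C$. On a weak $V$-module, the restriction of $\mu_n$ to the copy of $U$ given by $a\in C$ is the usual mode $a_n$. Therefore $P_X=\Hom_U(X,P)$ is a weak $C$-module for each $P\in\cT$, and duality gives
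\begin{equation}\label{eq:dual}
(M\bt X^*)_U\cong M_X .
\end{equation}

The next lemma replaces the associativity lemma of \cite{T23}.

\begin{lemma}\label{lem:key}
Let $P\in\cT$ and $s\in\Q$, and let $E,E'\subset V$ and $F\subset P$ be $U$-submodules of finite length. The series
\begin{equation}\label{eq:two}
\sum_n\mu_{s-n}(1\bt\mu_n)\,\xi^{-n-1},\qquad
\xi^{-s-2}\sum_l\mu_{s-l}(\mu_l\bt1)\,\eta^{-l-1}
\end{equation}
are the expansions at $\xi=0$ and $\eta=0$ of one multivalued holomorphic function $\Psi$ on $\C\setminus\{0,1\}$, with values in a finite dimensional subspace of $\Hom_U(E\bt E'\bt F,P)$. In particular, on $E\bt E'\bt F$,
\begin{equation}\label{eq:span}
\Span\{\mu_{s-n}(1\bt\mu_n)\mid n\in\Q\}=\Span\{\mu_{s-l}(\mu_l\bt1)\mid l\in\Q\}.
\end{equation}
\end{lemma}
\begin{proof}
First let $P=M$ be a weak $V$-module, and put $Z=E\bt E'\bt F$. We treat each summand $\Hom_U(Z,Y)\otimes M_Y$ of $\Hom_U(Z,M)$ separately.

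Fix $\tau=(a,a',x,y')$. The product $Y_M(a,z)Y_M(a',w)x$ and the iterate $Y_M(Y(a,z-w)a',w)x$ are expansions of one element of $M[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]$. Pair this element with $y'$, take its homogeneous component of degree
\[
\wt y'-\wt a-\wt a'-\wt x-s-2,
\]
and set $(z,w)=(1,\xi)$. The result is a rational function
\[
R_\tau(\xi)\in M_Y\otimes\C[\xi,\xi^{-1},(1-\xi)^{-1}].
\]
By \eqref{eq:Y} and the naturality of $\cY$, each series in \eqref{eq:two} is a formal solution, at its own point, of the system
\begin{equation}\label{eq:system}
\Phi_\tau(\xi)\Psi(\xi)=R_\tau(\xi)\qquad\text{for all }\tau .
\end{equation}

Choose $\tau_1,\dots,\tau_r$ so that the $\Phi_{\tau_i}$ form a basis of $\Hom_U(Z,Y)^*$ at some point. Solving these $r$ equations defines a meromorphic function $\Psi$ on the universal cover. It takes values in a finite dimensional space, because each $R_{\tau_i}$ does. The determinant of the equations has non-zero expansions at both ends of $(0,1)$, so the formal solutions are unique. Hence the two series \eqref{eq:two} are the expansions of $\Psi$.

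It follows that $\Psi$ satisfies all of \eqref{eq:system} near $\xi=0$, and hence everywhere. At any given point some $r$ of these equations have non-zero determinant, so $\Psi$ has no poles. Both sides of \eqref{eq:span} are the span of the values of $\Psi$.

For $P=M\bt K$, choose $F_1\subset M$ of finite length with $F\subset F_1\bt K$, and restrict $\Psi\bt1_K$. The statement passes to subobjects by restriction. It passes to quotients because $F$ can be lifted as a $U$-module.
\end{proof}

\begin{lemma}\label{lem:local}
Formula \eqref{eq:Y} makes every local object $P$ of $\cT$ a weak $V$-module. In particular, $M\bt J$ is a weak $V$-module for every weak $V$-module $M$ and $J\in\cD'$.
\end{lemma}
\begin{proof}
Locality gives $Y_P(v,z)x\in P(\!(z)\!)$, and $Y_P(\mathbf1,z)=\id$. At $(z,w)=(1,\xi)$, a homogeneous component of $\langle y',Y_P(a,z)Y_P(a',w)x\rangle$ is the expansion at $0$ of $\Phi_\tau\Psi$. The expansion of this function at $1$ is the corresponding component of the iterate. Both are Laurent series, so $\Phi_\tau\Psi$ is single valued and meromorphic on $\C$.

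The case $a'=\mathbf1$ gives $Y_P(L(-1)a,z)=\frac d{dz}Y_P(a,z)$. By skew symmetry in $V$, the iterates $Y_P(Y(a,z-w)a',w)$ and $Y_P(Y(a',w-z)a,z)$ therefore agree as Laurent series in $z-w$. Thus the product in the opposite order defines the same homogeneous function of $(z,w)$. This function is then meromorphic at $\xi=\infty$ too, so it is rational. The residue theorem, applied to its three expansions, gives each component of the Jacobi identity.

Finally, $M\bt J$ is local by \eqref{eq:beta}.
\end{proof}

\subsection{The multiplicity space of the vacuum module}
For a $U$-submodule $F$ of $P\in\cT$, put $\langle F\rangle=\sum_n\mu_n(V\bt F)$.

\begin{lemma}\label{lem:gen}
$\langle F\rangle$ is the subobject of $P$ generated by $F$. If $N\subset P_U$ is a $C$-submodule, then $\langle U\otimes N\rangle_U=N$. In particular, if $P$ is simple, then $P_U$ is zero or irreducible.
\end{lemma}
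\begin{proof}
The vacuum vector shows $F\subset\langle F\rangle$, and \eqref{eq:span} shows that $\langle F\rangle$ is a subobject. The multiplicity space of $U$ in $V\bt(U\otimes N)$ is $C\otimes N$, and the $\mu_n$ map it into $N$.
\end{proof}

Taking $P=V$, we see that $C$ is simple.

\begin{lemma}\label{lem:V}
$V\bt K$ is finitely semisimple in $\cT$ for every $K\in\cC$. Consequently, each $V_A$ is a finitely semisimple $C$-module.
\end{lemma}
\begin{proof}
The operator $L^C(0)=L(0)-L^U(0)$ is diagonalizable on $V$, and its eigenspaces $V[h]$ belong to $\cC$. It is a mode of $C$, so it grades every subquotient $Q$ of $V\bt K$. For a finite non-empty set $S$ of its eigenvalues on $V$, write $Q[S]=\bigoplus_{h\in S}Q[h]$, and let $\pi_h$ be the projections.

Each map $\pi_{h'}\mu_n(1\bt\pi_h)$ with $h,h'\in S$ corresponds to a morphism from $V$ to the algebra $V[S]\bt V[S]^*$ in $\cC$. Let $B_S$ be the subalgebra generated by their images. If $Q\subset V\bt K$ is a subobject, then $Q[S]$ is a $B_S$-submodule of $V[S]\bt K$. Conversely, a $B_S$-submodule $F$ is graded and equals $\langle F\rangle[S]$.

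In particular, $V[S]$ is a simple $B_S$-module. It is faithful, so $B_S$ has no non-zero nilpotent ideal. By (F3), the $B_S$-module $V[S]\bt K$ is semisimple. Each simple summand $F$ gives a surjection $F\bt K^*\to V[S]$, whence $\FP F\ge\FP V[S]/\FP K$. So there are at most $\FP(K)^2$ summands. This bound is independent of $S$, and therefore $V\bt K$ has finite length.

Take $S$ so large that every composition factor of $V\bt K$ has non-zero $S$-part. Given a subobject $Q$, choose $Q'$ with $Q[S]\oplus Q'[S]=V[S]\bt K$. Then $Q\cap Q'$ and $(V\bt K)/(Q+Q')$ have zero $S$-part, so they vanish. The last assertion follows from \eqref{eq:dual} and Lemma \ref{lem:gen}.
\end{proof}

For the rest of this section, assume $\Com(C)=U$. If $\phi\in\Hom_C(C,V_A)$, then $A\otimes\phi(\mathbf1)$ lies in $\Com(C)$. Hence
\begin{equation}\label{eq:closed}
\Hom_C(C,V_A)=0\qquad\text{for irreducible }A\not\cong U .
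\end{equation}

\begin{lemma}\label{lem:inj}
Let $\iota:A\to V$ be an embedding of an irreducible $U$-module, and let $P\in\cT$. The maps $\mu_n(\iota\bt1):A\bt P\to P$, $n\in\Q$, have zero common kernel.
\end{lemma}
\begin{proof}
Let $Z$ be a submodule of finite length of the common kernel. Put
\[
I=\{f\in\Hom_U(A^*\bt A,V)\mid\mu_k(f\bt1_P)(A^*\bt Z)=0\text{ for all }k\}.
\]
By \eqref{eq:span}, $I$ contains $\mu_l(\iota'\bt\iota)$ for all $\iota'\in V_{A^*}$ and $l\in\Q$. For $a\in C$, \eqref{eq:span} also expresses $\mu_k(a_lf\bt1)$ on $A^*\bt Z$ as a linear combination of maps $a_{n'}\mu_n(f\bt1)$. So $I$ is a $C$-submodule of
\[
\Hom_U(A^*\bt A,V)=(\ev\otimes\,C)\oplus\bigoplus_{B\not\cong U}\Hom_U(A^*\bt A,B)\otimes V_B .
\]
This $C$-module is semisimple by Lemma \ref{lem:V}. Its first summand is irreducible, and is a full isotypic component by \eqref{eq:closed}.

Since $V$ is simple, $\langle\iota A\rangle$ contains $U$. Hence some $\mu_l(\iota'\bt\iota)$ has a non-zero component in $\ev\otimes\,C$. It follows that $\ev\otimes\mathbf1\in I$. For $k=-1$ this says $(\ev\bt1_P)(A^*\bt Z)=0$, and rigidity gives $Z=0$.
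\end{proof}

Suppose that $P_X\ne0$ and $V_A\neq0$. By the lemma, $P_Y\ne0$ for every irreducible summand $Y$ of $A\bt X$. Therefore
\begin{equation}\label{eq:support}
\{X\in\Irr\cC\mid P_X\ne0\}\text{ is a union of $\cD$-cosets.}
\end{equation}
In particular, every $A\in\Irr\cD$ occurs in $V$.

The $\mu_n$ preserve the decomposition of a $U$-module according to $\cD$-cosets. Let $e_P\in\End_\cT(P)$ be the projection onto the component of the coset $\Irr\cD$. Let $\cT_\cD$ be the full subcategory of objects with $e_P=1$.

\begin{proposition}\label{prop:ff}
The functor $P\mapsto P_U$ from $\cT_\cD$ to weak $C$-modules is exact and fully faithful. It maps simple objects to irreducible modules.
\end{proposition}
\begin{proof}
Exactness is clear. By \eqref{eq:support} no non-zero object is sent to zero, so the functor is faithful and reflects isomorphisms.

Let $\phi:P_U\to Q_U$ be a $C$-homomorphism with graph $N$. By Lemma \ref{lem:gen}, the subobject $\langle U\otimes N\rangle$ of $P\oplus Q$ is sent to $N$. Its projection to $P$ is therefore an isomorphism, so it is the graph of a morphism inducing $\phi$. The last assertion follows from Lemma \ref{lem:gen}.
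\end{proof}

\begin{lemma}\label{lem:nonlocal}
Let $M$ be a weak $V$-module and $K$ an irreducible $U$-module not in $\cD'$. Then $M\bt K$ has no non-zero local subquotient.
\end{lemma}
\begin{proof}
Let $Q_2\subsetneq Q_1\subset P=M\bt K$ with $Q_1/Q_2$ local. For $A\in\Irr\cD$, choose an embedding $\iota:A\to V$. By \eqref{eq:local} for $M$ and \eqref{eq:beta},
\[
\mu_n(\iota\bt1)\,b_{A,P}=e^{2\pi\sqrt{-1}\,n}\mu_n(\iota\bt1)\,\beta_A .
\]
Locality of $Q_1/Q_2$ then gives $\mu_n(\iota\bt1)(\beta_A-1)(A\bt Q_1)\subset Q_2$ for all $n$. Lemma \ref{lem:inj}, applied to $P/Q_2$, yields $(\beta_A-1)(A\bt Q_1)\subset A\bt Q_2$. This contradicts Lemma \ref{lem:crit}.
\end{proof}

\section{The algebra $\sA(U,\sS)$ and proof of Theorem \ref{thm:main}}\label{sec:proof}
We assume $\Com(C)=U$ until the proof of Corollary \ref{cor:cr}.

\subsection{Complete reducibility of $M\bt K$}
The definition of $\widetilde\cT$ uses only the left action of $\cD$ on $\cC$. For any finite semisimple left $\cD$-module category $\Gamma$, we likewise define $\widetilde\cT(\Gamma)$. Its objects are arbitrary direct sums $P$ of objects of $\Gamma$, with morphisms $\mu_n:V\bt P\to P$. A $\cD$-module functor induces an exact functor between such categories, and a morphism of module functors induces a natural transformation.

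\begin{lemma}\label{lem:transfer}
Let $T:\Gamma\to\Gamma'$ be a $\cD$-module functor which sends no non-zero object to zero, and let $P\in\widetilde\cT(\Gamma)$. If $T(P)$ is finitely semisimple, then so is $P$.
\end{lemma}
\begin{proof}
The length of $P$ is finite because $T$ is exact and faithful. Let $T^*$ be the adjoint module functor. The unit $\id\to T^*T$ is a monomorphism, so by (F1) it has a left inverse as a morphism of module functors. For $Q\subset P$, a retraction $TP\to TQ$ now gives a retraction $P\to T^*TP\to T^*TQ\to Q$.
\end{proof}

The hypothesis on $T$ holds whenever $T\neq0$ and $\Gamma$ is indecomposable.

The category $\cE=\cD\cap\cD'$ is symmetric. By Deligne's theorem \cite{Del}, it has a Tannakian subcategory $\Rep G$ with $G$ finite and $\FP\cE\le2|G|$. Let $O\in\Rep G$ be the algebra of functions on $G$. We use the following standard facts on de-equivariantization \cite[Section 4]{DGNO}.

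The right $O$-modules in $\cC$, $\cD$ and $\cE$ form fusion categories $\cC_O\supset\cD_O\supset\cE_O$, and $K\mapsto K\bt O$ is a tensor functor. Since $\FP\cE_O\le2$, the category $\cE_O$ has at most two simple objects, and they are invertible. The group $G$ acts on the algebra $O$, and the $G$-stable $O$-submodules of $Z\bt O$ are the $Z_1\bt O$ with $Z_1\subset Z$. For $Z\in\cC_O$ and $K\in\cC$, we identify $(K\bt O)\otimes_OZ$ with $K\bt Z$, and $Z\otimes_O(K\bt O)$ with $Z\bt K$.

Decompose $\cC_O$ into indecomposable left $\cD_O$-module categories, and let $\Gamma$ be one of them. Let $\cH$ be the fusion category of $\cD_O$-module endofunctors of $\Gamma$. For $W\in\cC_O$, let $\rho(W)\in\cH$ be $-\otimes_OW$ followed by the projection onto $\Gamma$.

\begin{lemma}\label{lem:pointed}
If $T$ is a simple summand of $\rho(J\bt O)$ with $J\in\cD'$, then $T^*T$ is a direct sum of invertible objects of $\cH$.
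\end{lemma}
\begin{proof}
We first show that, for $J_1\in\cD'$ and $W\in\Irr\cD_O$,
\begin{equation}\label{eq:mono}
\Hom_\cH(\rho(J_1\bt O),\rho(W))\ne0\quad\text{implies}\quad W\in\cE_O .
\end{equation}
Choose $K\in\Irr\cD$ such that $W$ is a summand of $K\bt O$. We obtain a non-zero morphism of module functors $\theta_Z:Z\bt J_1\to Z\bt K$, $Z\in\Gamma$. For $A\in\cD$, the map $b_{A,Z}$ is $O$-linear because $A$ centralizes $O$. The naturality of $\theta$ and of $b$ gives
\[
(b_{A,Z}\bt1_K)(1_A\bt\theta_Z)=(1_A\bt\theta_Z)(b_{A,Z}\bt1_{J_1})
=(1_A\bt\theta_Z)\,b_{A,Z\bt J_1}=b_{A,Z\bt K}(1_A\bt\theta_Z).
\]
So $\beta_A$ is the identity on $A\bt\operatorname{im}\theta_Z$. By Lemma \ref{lem:crit}, $K\in\cE$, which proves \eqref{eq:mono}.

The braiding gives $Z\bt A\cong A\bt Z$ in $\cC_O$ for $A\in\cD$. Hence right multiplication by $\cD_O$ preserves $\Gamma$, and $\rho$ restricts to a tensor functor on $\cD_O$, with the order of products reversed. Let $\cK\subset\cH$ be its image as in (F2).

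By \eqref{eq:mono} with $J_1=U$, only the simple objects of $\cE_O$ contribute to the sum in (F2). They are invertible, so each contributes at most $1$. With (F1) we obtain
\begin{equation}\label{eq:index}
\FP\cH=\FP\cD_O\le2\FP\cK .
\end{equation}

We claim that $T^*T\in\cK$. This is clear if $T\in\cK$. Otherwise, let $\Sigma$ be the set of simple summands of the objects $TT_1$ with $T_1\in\cK$. It is disjoint from $\cK$, so \eqref{eq:index} gives
\[
\sigma:=\sum_{T_2\in\Sigma}\FP(T_2)^2\le\FP\cK .
\]
By uniqueness of the Frobenius--Perron eigenvector for the right action of $\cK$ on $\Sigma$, there is $\kappa>0$ with
\[
T\sum_{T_1\in\Irr\cK}\FP(T_1)\,T_1=\kappa\sum_{T_2\in\Sigma}\FP(T_2)\,T_2
\]
in the real Grothendieck ring. Taking dimensions gives $\kappa=\FP(T)\FP\cK/\sigma\ge\FP(T)$. Comparing the coefficients of $T$ shows that the part of $T^*T$ lying in $\cK$ has dimension $\kappa\FP(T)\ge\FP(T^*T)$. The claim follows.

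Thus every simple summand of $T^*T$ is a summand of some $\rho(W)$ with $W\in\Irr\cD_O$. It is also a summand of $\rho(J\bt J^*\bt O)$. By \eqref{eq:mono}, $W$ is invertible, and so is $\rho(W)$.
\end{proof}

\begin{proposition}\label{prop:ss}
If $M$ is an irreducible weak $V$-module, then $M\bt K$ is finitely semisimple in $\cT$ for every $K\in\cC$.
\end{proposition}
\begin{proof}
\emph{Step 1: $M\bt O$ is finitely semisimple in $\widetilde\cT(\cC_O)$.}
It is generated by $F\bt O$ for any irreducible $U$-submodule $F$ of $M$. By Zorn's lemma it has a maximal proper subobject $Q$. Each $gQ$, $g\in G$, is again a maximal subobject. Their intersection is $G$-stable, so it equals $M_1\bt O$ for a proper $V$-submodule $M_1$ of $M$. Hence the intersection is zero, and $M\bt O$ embeds in a sum of $|G|$ simple objects.

\emph{Step 2: the case $K=J\in\cD'$.}
Let $P$ be a simple summand of $M\bt O$. It belongs to $\widetilde\cT(\Gamma)$ for one component $\Gamma$ of $\cC_O$. Let $T$ be a simple summand of $\rho(J\bt J^*\bt O)$. By Lemma \ref{lem:pointed}, $T^*T(P)$ is finitely semisimple. So is $T(P)$, by Lemma \ref{lem:transfer} applied to $T^*$. Hence $\rho(J\bt J^*\bt O)(P)$ is finitely semisimple.

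For any component $\Gamma'$, let $T':\Gamma\to\Gamma'$ be $-\bt J$ followed by the projection. Then $T'^*T'$ is a summand of $\rho(J\bt J^*\bt O)$, so $T'(P)$ is finitely semisimple by Lemma \ref{lem:transfer}. Summing over $\Gamma'$ and $P$, we find that $M\bt J\bt O$ is finitely semisimple in $\widetilde\cT(\cC_O)$. Lemma \ref{lem:transfer} for the functor $-\bt O$ now gives the assertion for $M\bt J$.

\emph{Step 3: the general case.}
We may assume that $K$ is irreducible. Write $K\bt K^*=J\oplus J'$, where $J\in\cD'$ and no irreducible summand of $J'$ lies in $\cD'$. By \eqref{eq:kill},
\[
d_J=\frac1{\dim\cD}\sum_{A\in\Irr\cD}d_AS_{A,K\bt K^*}
=\frac1{\dim\cD}\sum_{A\in\Irr\cD}|S_{A,K}|^2>0 .
\]
Let $p$ be the projection of $M\bt K\bt K^*$ onto $M\bt J$. Its partial trace over $K^*$ is the non-zero scalar $d_J/d_K$.

The object $M\bt J$ is local. By Lemma \ref{lem:nonlocal}, it has no non-zero subquotient in common with $M\bt J'$. Hence $p$ preserves every subobject of $M\bt K\bt K^*$. For a subobject $Q$ of $M\bt K$, put
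\[
Q^\circ=p(Q\bt K^*)=(Q\bt K^*)\cap(M\bt J).
\]
If $Q_1^\circ\subset Q_2^\circ$, then $p(Q_1\bt K^*)\subset Q_2\bt K^*$, and the partial trace gives $Q_1\subset Q_2$. So $M\bt K$ has finite length by Step 2.

Step 2 also provides a retraction $r:M\bt J\to Q^\circ$. The partial trace of $rp:M\bt K\bt K^*\to Q\bt K^*$ is a morphism $M\bt K\to Q$ in $\cT$. Its restriction to $Q$ is $d_J/d_K$. Thus $Q$ is a direct summand.
\end{proof}

\subsection{The algebra $\sA(U,\sS)$}
Let $M,N$ be weak $V$-modules and $X,Y\in\Irr\cC$. By duality,
\[
\Hom_\cT(M\bt X^*,N\bt Y^*)\cong\bigoplus_{K\in\Irr\cC}\Hom_\cT(M\bt K,N)\otimes\Hom_U(Y,X\bt K).
\]
The image of a morphism $M\bt K\to N$ is local. So the terms with $K\notin\cD'$ vanish by Lemma \ref{lem:nonlocal}, and we obtain
\begin{equation}\label{eq:ident}
H(M,X;N,Y)\cong\Hom_\cT(M\bt X^*,N\bt Y^*).
\end{equation}
Explicitly, $f\otimes\psi$ corresponds to $(f\bt1)(1_M\bt\psi^\sharp)$, where $\psi^\sharp:X^*\to J\bt Y^*$ is the mate of $\psi$. Under \eqref{eq:dual}, the induced map $M_X\to N_Y$ is $\Theta(f\otimes\psi)$.

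Composition is given by
\[
(f'\otimes\psi')(f\otimes\psi)=f'(f\bt1_{J'})\otimes(\psi\bt1_{J'})\psi',
\]
expanded along a decomposition of $J\bt J'$ into irreducible modules. We write $e$ for the idempotents $e_P$ with $P=M\bt X^*$. Formula \eqref{eq:kill} for $\cD'$ shows that
\begin{equation}\label{eq:e}
e_P=\frac1{\dim\cD'}\sum_{J\in\Irr\cD'}d_J\tr_J(b_{P,J}),
\end{equation}
where $\tr_J$ is the partial trace. This expression involves only morphisms of $\cC$ and the $V$-module automorphisms $b_{M,J}$ of $M\bt J$.

For $\sS$ as in Theorem \ref{thm:main}, put $P_\sS=\bigoplus_{M\in\sS}\bigoplus_XM\bt X^*$ and define
\begin{equation}\label{eq:A}
\sA(U,\sS)=\bigoplus_{M,N\in\sS}\ \bigoplus_{X,Y\in\Irr\cC}H(M,X;N,Y)\,e\ \cong\ \End_\cT(eP_\sS).
\end{equation}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:hom}]
The projections $e_P$ commute with all morphisms of $\cT$, and $P_U=(e_PP)_U$. So $\Theta$ vanishes on $H(M,X;N,Y)(1-e)$. By \eqref{eq:ident},
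\[
H(M,X;N,Y)\,e\cong\Hom_\cT\big(e(M\bt X^*),e(N\bt Y^*)\big).
\]
Now apply Proposition \ref{prop:ff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:ss}, there is a finite decomposition
\[
eP_\sS=\bigoplus_{\lambda\in\Lambda}W_\lambda\otimes Q_\lambda,
\]
where the $Q_\lambda$ are inequivalent simple objects of $\cT_\cD$ and the $W_\lambda$ are non-zero finite dimensional spaces. Each $Q_\lambda$ has countable dimension and is generated by one irreducible $U$-submodule. So $\End_\cT(Q_\lambda)$ is a division algebra of countable dimension over $\C$, and hence equals $\C$. Therefore
\[
\sA(U,\sS)\cong\bigoplus_\lambda\End_\C W_\lambda,\qquad
\sM=(eP_\sS)_U=\bigoplus_\lambda W_\lambda\otimes(Q_\lambda)_U .
\]
By Proposition \ref{prop:ff}, the modules $M_\lambda=(Q_\lambda)_U$ are non-zero, irreducible and pairwise inequivalent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rules}]
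(1) The components of $M$ for the different $\cD$-cosets are submodules, so only one is non-zero. Apply \eqref{eq:support}.

(2) By Proposition \ref{prop:ss}, the summands of the objects $M\bt J$, $J\in\cD'$, form an indecomposable finite semisimple $\cD'$-module category. On its Grothendieck group, $J$ acts by a non-negative matrix of spectral radius $\FP J$. So the diagonal entry $\dim\Hom_V(M\bt J,M)$ is at most $\FP J$. Theorem \ref{thm:hom} gives
\[
\dim\End_C(M_X)\le\sum_{J\in\Irr\cD'}\FP(J)\dim\Hom_U(X,X\bt J)\le\FP(X^*\bt X).
\]

(3) For irreducible $J\not\cong U$ in $\cD'$, we have $\Hom_V(V\bt J,V)\cong\Hom_C(V_{J^*},C)=0$ by Proposition \ref{prop:ff}, Lemma \ref{lem:V} and \eqref{eq:closed}. Also $e=1$ on $V\bt A^*$ for $A\in\cD$. Hence $\Hom_C(V_A,V_B)\cong\Hom_U(B,A)$, and the assertion follows from semisimplicity.

(4) The object $X\bt X^*$ centralizes all simple currents, so it lies in $\cD''=\cD$. By (1), $e=1$ on $M\bt X^*$, and $\Theta$ is an isomorphism. The summand of \eqref{eq:H} indexed by $J$ is one dimensional if $(N,Y)\cong(M\bt J,X\bt J)$, and is zero otherwise. Its non-zero elements are isomorphisms. Both assertions follow.
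\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cr}]
We drop the assumption $\Com(C)=U$ and put $\bar U=\Com(C)$. This is an extension of $U$ of CFT type with conformal vector $\omega^U$, and $\Com(\bar U)=C$.

We show that $\bar U$ is simple. By Lemma \ref{lem:V}, $V$ is a semisimple $C$-module. The isotypic component of $C$ is $\bar U\otimes C$, so the projection $V\to\bar U\otimes C$ is $\bar U\otimes C$-linear. Let $I$ be a non-zero ideal of $\bar U$. By simplicity of $V$ and skew symmetry, the vectors $L(-1)^ka_nv$ with $a\in I$ and $v\in V$ span $V$. Their projections lie in $I\otimes C$, and hence $I=\bar U$.

A simple non-negatively graded extension of a strongly rational vertex operator algebra is strongly rational \cite{CMSY}. So Theorem \ref{thm:main} applies to $\bar U$. An irreducible weak $V$-module is thus a finite sum of tensor products of an irreducible $\bar U$-module and an irreducible weak $C$-module. Each irreducible $\bar U$-module is a finite sum of irreducible $U$-modules, and the result follows.
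\end{proof}

\begin{remark}
In the proofs of Theorems \ref{thm:main} and \ref{thm:hom}, the grading of $V$ enters only through Lemma \ref{lem:V} and the countability of $\dim V$. Both theorems therefore hold for any simple vertex algebra $V$ of countable dimension containing $U$, provided that $\Com(C)=U$ and $V$ is a completely reducible weak $C$-module.
\end{remark}

\end{document}
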